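\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\SpinC}{\mathrm{Spin}^c}

\title{Slice-Bennequin inequalities in indefinite connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Raoux proved the slice-Bennequin inequality in $Y\times[0,1]$ for contact structures on $Y$ with non-vanishing Ozsv\'ath-Szab\'o invariant. We show that it persists, for all homology classes and with the correction terms of the adjunction formula, when $Y\times[0,1]$ is summed with any number of closed 4-manifolds from a large class, most of whose members are indefinite. Among K\"ahler surfaces with $b_1>0$, the summands that preserve the inequality are exactly the non-ruled ones. We also relax the hypothesis on the contact structure to non-vanishing in an amenable cover. One consequence is a symplectic Thom theorem for connected sums of arbitrary length, up to an error of one per summand.
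\end{abstract}

\maketitle

\section{Introduction}

Tightness of a contact 3-manifold $(Y,\xi)$ can be read off from the surfaces it contains. By work of Bennequin and Eliashberg \cite{Ben,El92}, it is equivalent to the bound $tb+|rot|\le-\chi$ for surfaces in $Y$ with Legendrian boundary. Rudolph \cite{Ru} showed that for the standard 3-sphere the surfaces may leave $Y$ and enter the 4-ball; see \cite{Kru} for a recent geometric proof. Hedden and Raoux conjectured that every tight structure satisfies this stronger bound, and they proved it under a Floer-theoretic hypothesis. Throughout, manifolds are smooth and oriented, contact structures are cooriented, and surfaces are compact, oriented and properly embedded.

\medskip
\noindent{\bf Slice-Bennequin inequality} \cite[Theorem 1]{HR}. {\em Let $(Y,\xi)$ be closed, with Ozsv\'ath-Szab\'o contact invariant $c(\xi)\neq0$. If $\Sigma\subset Y\times[0,1]$ has no closed components and has Legendrian boundary in $Y\times\{1\}$, then}
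\[ tb(\partial\Sigma)+|rot_{[\Sigma]}(\partial\Sigma)|\le-\chi(\Sigma).\]
\medskip

It is natural to ask how much topology can be added to $Y\times[0,1]$ before the inequality breaks. The method of \cite{HR,HRadj} needs a non-zero cobordism map on $\widehat{HF}$. It therefore allows negative definite summands, but it gives nothing after a connected sum with a closed manifold having $b^+>0$. Some restriction is certainly needed, since $\C P^2$ and $S^2\times S^2$ contain spheres of positive square. We show that many indefinite summands are nevertheless harmless, in any number.

Call a closed connected 4-manifold $X$ \emph{admissible} if it is of one of the following types. Each type comes with a seminorm on $H_2(X)$, and we regard the choices involved as part of the data.
\begin{itemize}
\item[(D)] $b^+(X)=0$. Here $\|a\|=\sum_j|a\cdot e_j|$, where $\{e_j\}$ is a basis diagonalizing the intersection form \cite{Don}.
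\item[(S)] $X$ is symplectic, $\chi(X)+\sigma(X)>0$, and some finite cover of $X$ has $b_1>0$. Here $\|a\|=|\langle c_1(X),a\rangle|$.
\item[(P)] $X$ has a $d$-fold cover $S^1\times M$, with $M$ irreducible and $b_1(M)>0$. Here $d\,\|a\|$ is the Thurston norm of the projection to $M$ of the preimage of $a$.
\end{itemize}
For instance, products of two surfaces of positive genus are admissible, as are Lefschetz fibrations with $\chi+\sigma>0$ whose base and fiber have positive genus.

We can also ask less of the contact structure. A covering $\widetilde Y\to Y$ is \emph{amenable} if the action of $\pi_1(Y)$ on a fiber has F{\o}lner sets. This means that for every $\epsilon>0$ and every finite $A\subset\pi_1(Y)$, some non-empty finite subset $F$ of the fiber satisfies $|F\gamma\setminus F|<\epsilon|F|$ for all $\gamma\in A$. Say that $\xi$ is \emph{amenably non-vanishing} if, in some amenable cover, every compact set has a neighborhood that embeds in a closed contact manifold with non-zero contact invariant. This holds if $c(\xi)\ne0$, or if the invariant is non-zero in some finite cover. It also holds for every universally tight structure on a torus bundle, since the universal cover is then amenable and is the standard $\mathbb{R}^3$ \cite{El93}. Those with positive Giroux torsion have $c(\xi)=0$ \cite{GHV}.

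Let $W=(Y\times[0,1])\#X_1\#\cdots\#X_m$. The class of a surface $\Sigma\subset W$ with boundary in $Y\times\{1\}$ decomposes uniquely as
\[ [\Sigma]=[S]+a_1+\dots+a_m,\qquad [S]\in H_2(Y,\partial\Sigma),\quad a_i\in H_2(X_i).\]

\begin{thm}\label{main}
Let $(Y,\xi)$ be a closed, amenably non-vanishing contact 3-manifold, and let $X_1,\dots,X_m$ be admissible. If $\Sigma\subset(Y\times[0,1])\#X_1\#\cdots\#X_m$ has no closed components and has Legendrian boundary in $Y\times\{1\}$, then
\[ tb(\partial\Sigma)+|rot_{[S]}(\partial\Sigma)|+\sum_{i=1}^m\bigl(a_i^2+\|a_i\|\bigr)\le-\chi(\Sigma).\]
\end{thm}

The theorem of Hedden and Raoux is the case $m=0$, $c(\xi)\neq0$. To our knowledge Theorem \ref{main} is new even for the standard 3-sphere. When the $a_i$ are carried by connected symplectic surfaces, it is sharp to within $2m$, however large the classes are (Remark \ref{sharp}).

The main ingredient is a statement about one summand. It extends to indefinite manifolds the genus bound that Ozsv\'ath and Szab\'o proved for type (D) \cite[Theorem 1.1]{OStau}. Write $X^\circ$ for the complement of an open ball in $X$.

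\begin{thm}\label{tau}
Let $X$ be admissible, and let $\Sigma\subset X^\circ$ be a connected surface in the class $a$, bounded by a knot $J\subset S^3=\partial X^\circ$. Then
\[ 2\tau(J)+a^2+\|a\|\le 2g(\Sigma).\]
\end{thm}

For K\"ahler summands with $b_1>0$ we obtain a complete answer to the question above.

\begin{thm}\label{kahler}
Let $(Y,\xi)$ be as in Theorem \ref{main}, and let $X_1,\dots,X_m$ be compact K\"ahler surfaces with $b_1>0$. The inequality
\[ tb(\partial\Sigma)+|rot_{[S]}(\partial\Sigma)|+\sum_i a_i^2\le-\chi(\Sigma)\]
holds for all $\Sigma$ as in Theorem \ref{main} if and only if no $X_i$ is birational to a ruled surface.
\end{thm}

There is also a consequence for closed surfaces. Note that the Seiberg-Witten invariants of the ambient manifold vanish as soon as two summands have $b^+>0$.

\begin{thm}\label{thom}
Let $X_1,\dots,X_m$ be admissible. A closed connected surface of genus $g$ in $X_1\#\cdots\#X_m$, in the class $a_1+\dots+a_m$, satisfies
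\[ \sum_i\bigl(a_i^2+\|a_i\|\bigr)\le 2g.\]
In particular, suppose that each $X_i$ has type {\rm(S)} and that $a_i$ is carried by a connected symplectic surface of genus $g_i$. Then the minimal genus of $a_1+\dots+a_m$ lies between $\sum g_i-m$ and $\sum g_i$.
\end{thm}

Several earlier results are close to these. Mrowka and Rollin \cite{MR} treat 4-manifolds with non-zero Seiberg-Witten invariant relative to a contact boundary. Hedden and Raoux \cite{HRadj,HRthom} treat cobordisms with a non-zero Floer map. For a closed manifold with non-zero mixed invariant, Manolescu, Marengon and Piccirillo \cite{MMP} prove a bound like that of Theorem \ref{tau}, with $-\nu^+(\overline J)\le\tau(J)$ in the role of $\tau(J)$. Bennequin-type bounds in indefinite manifolds have also been obtained from Bauer-Furuta invariants \cite{IMT,Bar}. That route rests on Bauer's connected sum theorem \cite{Bau}, whose non-vanishing conclusion is limited to four summands with $b^+>0$. For closed surfaces in a single product $S^1\times M$, the adjunction inequality is due to Kronheimer \cite{Kr}; see also \cite{FV}.

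Our method is to pass to large covers, in which the surface is repeated many times while the cost of making Floer homology non-zero stays small. Lifting slice disks to covers is a known device \cite{BN}, and the use of periodicity is in the spirit of Taubes \cite{Ta}.

We do not prove the Hedden-Raoux conjecture for all tight structures, and our method says nothing about simply connected summands with $b^+>0$. The following would be the natural common extension.

\begin{question}
Does Theorem \ref{main} hold for every tight $\xi$, and for all symplectic summands with $b^+>1$?
\end{question}

\section{Proof of Theorems}

The argument has three steps. First we prove Theorem \ref{tau} up to an error that does not grow when $J$ is replaced by a connected sum of many copies of itself (Proposition \ref{error}), and we remove the error with cyclic covers. Next we prove a slice-Bennequin inequality in $Y\times[0,1]$ for surfaces with cone points (Proposition \ref{cone}). Finally a cabling construction (Lemma \ref{cable}) lets us assume that $\Sigma$ crosses each connected sum sphere in a knot, so that the two inequalities can be added.

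We begin with the facts we need from Heegaard Floer theory, over $\F=\Z/2\Z$. A null-homologous knot with a chosen Seifert surface induces the Alexander filtration $\Filt_j$ on the free $\F[U]$-complex $CF^-$, and $U$ lowers the filtration by one. The filtered complex of a connected sum is the tensor product \cite{OSknots}. For an unknot, all generators may be taken in Alexander grading zero, so that $\Filt_{-k}=U^kCF^-$. For $J\subset S^3$, the integer $\tau(J)$ is the least filtration level of $\widehat{CF}=CF^-/U$ that contains a cycle generating $\widehat{HF}(S^3)$. It is additive under connected sum and changes sign under mirroring \cite{OStau}.

Let $(E,\spinc)$ be a connected $\SpinC$ cobordism between connected 3-manifolds. Suppose that it contains a connected genus $g$ cobordism between two null-homologous knots, and let $b\in H_2(E)$ be the class obtained by capping with their Seifert surfaces. Then the cobordism map $F^-_{E,\spinc}$ is induced by an $\F[U]$-linear chain map $f$ with
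\begin{equation}\label{zemke}
f(\Filt_j)\subset\Filt_{j+s},\qquad s=g+\tfrac12\bigl(\langle c_1(\spinc),b\rangle-b^2\bigr).
\end{equation}
The map $f$ is Zemke's link cobordism map, for the decoration whose $\mathbf w$-region is a strip, with the second variable set to $1$ \cite{Z1}. The shift $s$ is his Alexander grading formula \cite{Z2}.

Next let $Z$ be a closed 4-manifold with $b^+\ge3$, and let $G\subset Z^\circ$ be a closed connected surface of positive square. Regard $E=Z^\circ\setminus\nu(G)$ as a cobordism from $S^3$ to a circle bundle $P$. Then $P$ is an admissible cut in the sense of \cite[Section 8]{OSfour}. The image under $F^-_{E,\spinc}$ of the generator $\Theta$ of $HF^-(S^3)$ is $U$-torsion, and the mixed invariant $\Phi_{Z,\spinc}$ is computed by applying a further linear map to it. If $Z$ is symplectic, and $\spinc$ is the canonical $\SpinC$ structure or its conjugate, then $\Phi_{Z,\spinc}\ne0$ \cite[Theorem 1.1]{OSsymp}. In that case, therefore,
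\begin{equation}\label{mixed}
F^-_{E,\spinc}(\Theta)\ \text{ is a non-zero $U$-torsion element of } HF^-(P,\spinc|_P).
\end{equation}

\begin{prop}\label{error}
Given a knot $J\subset S^3$ and integers $h\ge0$, $e>0$, there is a constant $C$ with the following property. Let $Z$ be a closed symplectic 4-manifold with $b^+\ge3$, and let $G\subset Z^\circ$ be a closed connected surface of genus $h$ and square $e$. Let $\Sigma\subset Z^\circ$ be a connected surface in the class $b$, disjoint from $G$ and bounded by $\#^NJ$. Then
\[ 2N\tau(J)+b^2+|\langle c_1(Z),b\rangle|\le2g(\Sigma)+C.\]
\end{prop}

\begin{proof}
The bundle $P$ depends only on $h$ and $e$. Since $e\ne0$, any $\SpinC$ structure on $Z$ restricts to one of the finitely many torsion $\SpinC$ structures on $P$. For each of these, $HF^-(P)$ is a finitely generated graded $\F[U]$-module. Choose $k\geq1$ so that $U^k$ kills the torsion submodules of all of them. Then $U^kHF^-(P)$ contains no non-zero torsion element in these $\SpinC$ structures.

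Let $D$ be the filtered complex $CF^-(S^3)$ of the mirror $\overline J$, and put $t=\tau(\overline J)=-\tau(J)$. Take a cycle in $D$ representing $\Theta$. It reduces modulo $U$ to a generator of $\widehat{HF}(S^3)$. After adding a boundary we may therefore write it as
\[ x=x_0+Ux_1,\qquad x_0\in\Filt_t.\]
Fix $c\ge0$ with $Ux_1\in\Filt_{t+c}$. The cycle $x^{\otimes N}$ represents $\Theta$ in $D^{\otimes N}$, the complex of $\#^N\overline J$. In its expansion, the terms with at least $k$ factors $Ux_1$ are divisible by $U^k$. The other terms lie in $\Filt_{Nt+ck}$. Thus
\[ x^{\otimes N}=y+U^ky',\qquad y\in\Filt_{Nt+ck}.\]

Tube $\Sigma$ to $P$. This makes it a cobordism in $E$, of the same genus, from $\#^N\overline J$ to an unknot. Let $\spinc$ be the canonical $\SpinC$ structure or its conjugate, chosen so that the shift in \eqref{zemke} is
\[ s=g(\Sigma)-\tfrac12\bigl(b^2+|\langle c_1(Z),b\rangle|\bigr).\]
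Suppose that $Nt+ck+s\le-k$. Then $f(y)\in\Filt_{-k}=U^kCF^-(P)$, so $f(x^{\otimes N})=U^kw$ for some chain $w$. As the complex is free, $w$ is a cycle. Hence $F^-_{E,\spinc}(\Theta)\in U^kHF^-(P)$, which contradicts \eqref{mixed} and the choice of $k$. So $Nt+ck+s>-k$, and the proposition holds with $C=2k(c+1)$.
\end{proof}

We will use the following operation several times. Suppose a surface lies in a closed 4-manifold with $N$ balls removed, and meets each boundary sphere in a copy of $J$. Join the balls by $N-1$ thin tubes that miss the surface. In a collar of the resulting sphere, attach $N-1$ bands so that the boundary becomes $\#^NJ$. We call this \emph{merging}. It preserves the homology class, lowers the Euler characteristic by $N-1$, and connects all components that have boundary. It can be done away from any given closed surface.

\begin{proof}[\bf Proof of Theorem \ref{tau}]
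Write $g=g(\Sigma)$. For type (D), surger $X$ along circles that miss $\Sigma$ and form a basis of $H_1(X)/\mathrm{Tors}$. This makes $b_1=0$ without changing the intersection form, and \cite[Theorem 1.1]{OStau} applies.

For the other types, consider the preimage of $\Sigma$ in a connected $d$-fold cover of $X$. After merging, it is a connected surface of genus $dg$ bounded by $\#^dJ$. Its square is $da^2$, and its norm in the cover is $d\|a\|$. So it is enough to prove the theorem in a finite cover. We may thus assume that $b_1(X)>0$ in type (S), and that $X=S^1\times M$ in type (P).

\smallskip
\emph{Type }(S). Choose a connected non-separating hypersurface $M\subset X^\circ$ transverse to $\Sigma$. Let $V_N$ be the chain of $N$ copies of $X$ cut open along $M$. Gluing its two ends gives the $N$-fold cyclic cover $Z_N$ of $X$, which is symplectic.

We have $\chi(V_N)=N\chi(X)$ and $\sigma(V_N)=N\sigma(X)$. Moreover $b_2(V_N)\ge\chi(V_N)-1$, and the radical of the intersection form of $V_N$ has rank at most $2b_2(M)$. Therefore
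\[ 2b^+(V_N)\ge N\bigl(\chi(X)+\sigma(X)\bigr)-1-2b_2(M).\]
Fix $N_0$ with $b^+(V_{N_0})\ge3$. Intersection with the preimage of $\Sigma$ is a linear functional on $H_2(V_{N_0})$, so its kernel contains a class of positive square. Represent this class by a closed connected surface $G\subset V_{N_0}$ that misses the removed balls and meets the preimage of $\Sigma$ transversely. There are $r$ positive and $r$ negative intersection points, for some $r$.

For $N>N_0$ we have $G\subset V_{N_0}\subset Z_N$ and $b^+(Z_N)\ge3$. Merge the preimage of $\Sigma$ in $Z_N$. Then remove its intersections with $G$ by adding $r$ tubes along disjoint arcs in $G$. The result is a connected surface of genus $Ng+r$, disjoint from $G$ and bounded by $\#^NJ$. Its square is $Na^2$, and $c_1(Z_N)$ evaluates on it to $N\langle c_1(X),a\rangle$. By Proposition \ref{error},
\[ N\bigl(2\tau(J)+a^2+\|a\|\bigr)\le2Ng+2r+C,\]
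where $r$ and $C$ do not depend on $N$. Divide by $N$ and let $N\to\infty$.

\smallskip
\emph{Type }(P). Let $\alpha\in H_2(M)$ be the projection of $a$. By Gabai \cite{Ga}, $M$ has a cooriented taut foliation whose Euler class $\varepsilon$ satisfies $|\langle\varepsilon,\alpha\rangle|=\|a\|$. The product $M\times[0,1]$ then has a symplectic form that is weakly convex at both ends and has first Chern class $\pm\varepsilon$ \cite{ET,Bow,KR}.

To each end attach Weinstein 2-handles along Legendrian knots generating $H_1(M)$. Attach two more along split Legendrian knots with $tb\ge2$ in a Darboux ball. Then cap off the ends \cite{El04,Et}. As in \cite{KM}, this gives a closed symplectic manifold
\[ Z=Z_1\cup(M\times[0,1])\cup Z_2\]
in which $b^+(Z_i)\ge2$ and the maps $H_1(M)\to H_1(Z_i)$ are zero.

Choose a fiber $\{pt\}\times M\subset X^\circ$ transverse to $\Sigma$, and let $L$ be their intersection. The link $L$ bounds connected surfaces $A_1\subset Z_1$ and $A_2\subset Z_2$, which we take to be empty if $L$ is empty. Since $b^+(Z_1)\ge2$, there is a closed connected surface $G\subset Z_1$ of positive square with $G\cdot A_1=0$. After adding tubes to $A_1$ we may assume that it misses $G$.

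Cut $(X,\Sigma)$ open along the fiber, and stack $N$ copies inside $M\times[0,1]\subset Z$. Cap with $A_1$ and $A_2$, and merge. Any closed component contains $A_1$ or $A_2$, so at most two further tubes give a connected surface $\Sigma_N$. It misses $G$, is bounded by $\#^NJ$, and has genus $Ng+O(1)$.

Each cut-open copy of $\Sigma$ differs homologically from a product cobordism on $L$ by the class $\alpha$. So $[\Sigma_N]=b_0+N\alpha$, where $b_0$ is the class of $A_1\cup(L\times[0,1])\cup A_2$. In the same way $a=[S^1\times L]+\alpha$ in $X$. Both of these summands have square zero, so $a^2=2\,\alpha\cdot b_0$. Hence
\[ [\Sigma_N]^2=Na^2+O(1),\qquad |\langle c_1(Z),[\Sigma_N]\rangle|=N\|a\|+O(1).\]
Apply Proposition \ref{error}, divide by $N$, and let $N\to\infty$.
\end{proof}

We now turn to the contact manifold. It is convenient to work with transverse links. The two transverse push-offs of a Legendrian link have self-linking numbers $tb\mp rot$, where one of them bounds the surface with reversed orientation. Reversing the orientation of $\Sigma$ changes neither $a_i^2$ nor $\|a_i\|$. So it suffices to prove Theorem \ref{main} with $sl(T)$ in place of $tb+|rot|$, where $T=\partial\Sigma$ is positively transverse.

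Let $v$ be a non-vanishing section of $\xi|_T$. It also frames the normal bundle $\nu_\Sigma$ along $T$. Comparing $\Sigma$ with a Seifert surface $S$ in the class $[S]$ gives
\begin{equation}\label{sl}
sl(T)+\sum_ia_i^2=e(\nu_\Sigma,v)-e(\xi|_S,v),
\end{equation}
where $e$ denotes the relative Euler number.

A \emph{surface with cone points} is one that is smoothly embedded except at finitely many interior points, near each of which it is the cone on a knot.

\begin{prop}\label{cone}
Let $(Y,\xi)$ be closed and amenably non-vanishing. Let $\Sigma\subset Y\times[0,1]$ be a surface with cone points on knots $J_1,\dots,J_r$. Suppose that $\Sigma$ has no closed components and has transverse boundary $T\subset Y\times\{1\}$. Then
\[ sl(T)+\chi(\Sigma)\le2\sum_i\tau(J_i).\]
\end{prop}

\begin{proof}
First suppose that $c(\xi)\ne0$. Here the argument is that of \cite{HR}. Choose a Legendrian approximation of $T$, so that $tb-rot=sl(T)$. Two components can be joined by an oriented Legendrian band, which raises $tb$ by one, preserves $rot$, and lowers $\chi$ by one. We may therefore assume that the boundary is a knot $K$. Then $\Sigma$ is connected, of genus $g$ say.

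Remove a regular neighborhood of a tree in $\Sigma$ that contains the cone points. Also remove a neighborhood of an arc, missing $\Sigma$, that joins this ball to $Y\times\{0\}$. What remains is a genus $g$ cobordism in $Y\times[0,1]$ to $K$ from the knot $J=J_1\#\cdots\#J_r$, which lies in a ball.

Hedden's invariant $\tau_\xi$ satisfies $tb(K)+|rot(K)|\le2\tau_\xi(K)-1$ \cite{He}. The relative adjunction inequality \cite[Theorem 1]{HRadj}, applied to the product as in \cite{HR}, gives $\tau_\xi(K)\le\tau_\xi(J)+g$. By the K\"unneth formula, $\tau_\xi(J)=\tau(J)$ for a knot in a ball. So $sl(T)+1-2g\le2\tau(J)$, as required.

For the general case, put $\Sigma$ in normal form with respect to the height function. The cone points and minima come first, then the saddles, and then the maxima. We regard minima as cones on unknots. After an ambient isotopy of $Y$, the surface is described by the following \emph{cells} in $Y$:
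\begin{enumerate}
\item disjoint balls, each containing one of the knots $J_i$;
\item disjoint bands attached to $\bigsqcup J_i$, which turn it into a link $L$;
\item disjoint disks $\Delta_l$ that miss $T$, with $L=T\sqcup\bigsqcup\partial\Delta_l$.
\end{enumerate}
Perturb the disks so that $L$ is transverse. Then perturb the attaching arcs of the bands so that the $J_i$ are transverse too, and agree with $L$ outside small disjoint neighborhoods of the bands.

Put $\beta(\Sigma)=sl(T)+\chi(\Sigma)-2\sum\tau(J_i)$. This is a sum of contributions from the cells. A ball contributes $sl(J_i)+1-2\tau(J_i)$, computed inside the ball. A disk contributes $1-sl(\partial\Delta_l)$. A band contributes $-1$, plus the change it causes in the self-linking number. That change depends only on a neighborhood of the band. Indeed, it is a difference of relative Euler numbers as in \eqref{sl}, taken over a cobordism that is a product outside this neighborhood.

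Let $\widetilde Y\to Y$ be the given amenable cover. Connect each cell to a basepoint by a path, so that the lifts of each cell are indexed by the fiber. Given a finite subset $F$ of the fiber, build a surface $\Sigma_F\subset\widetilde Y\times[0,1]$ as follows.
\begin{itemize}
\item Take the cones on those lifts of the $J_i$ that are indexed by $F$.
\item Attach every lifted band that has both ends on these knots. This produces a transverse link $L_F$.
\item Cap with every lifted disk that meets $L_F$ exactly in its own boundary.
\end{itemize}
A closed component of $\Sigma_F$ would meet the attaching arc of no omitted band. It would then be an entire component of the preimage of $\Sigma$, which is impossible because every component of $\Sigma$ has boundary. So $\Sigma_F$ has no closed components.

There is a finite set $A\subset\pi_1(Y)$, containing the identity, with the following property: whether the lift of a cell indexed by $p$ is used depends only on which points of $pA$ lie in $F$. The lift is used if all of them do, and is not used if none of them do. So along a sequence of F{\o}lner sets, each cell has $(1+o(1))|F|$ lifts in $\Sigma_F$. Each lift contributes to $\beta(\Sigma_F)$ what its image contributes to $\beta(\Sigma)$. Hence
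\[ \beta(\Sigma_F)=|F|\,\beta(\Sigma)+o(|F|).\]
The cells of $\Sigma_F$ lie in a compact subset of $\widetilde Y$, and a neighborhood of it embeds in a closed manifold with non-zero contact invariant. The first case gives $\beta(\Sigma_F)\le0$. Therefore $\beta(\Sigma)\le0$.
\end{proof}

To combine Theorem \ref{tau} with Proposition \ref{cone}, we need $\Sigma$ to cross each connected sum sphere in a knot. Arranging this with bands costs Euler characteristic, and the next lemma makes the cost negligible. For $\Sigma\subset W$ with transverse boundary $T$, put
\[ \delta(\Sigma)=sl(T)+\chi(\Sigma)+\sum_i\bigl(a_i^2+\|a_i\|\bigr).\]

\begin{lemma}\label{cable}
Suppose that $\Sigma\subset W$ has transverse boundary and no closed components, and meets the connected sum spheres transversely in $\ell$ circles altogether. Then for every large prime $n$ there is a surface $\Sigma_n$ with the same three properties and with $\delta(\Sigma_n)=n\,\delta(\Sigma)$.
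\end{lemma}

\begin{proof}
We first construct a smooth function $h\colon\Sigma\to\C$. Its zeros will be transverse and positive, and will avoid $\partial\Sigma$ and the $\ell$ circles. Its winding number around each of the circles will be non-zero.

Let $\gamma$ be an embedded arc from an interior point of $\Sigma$ to $\partial\Sigma$. There is a function that equals $1$ away from $\gamma$ and has a single zero, which is positive and lies at the initial point of $\gamma$. Its winding number around a closed curve is the intersection number of the curve with $\gamma$. For each circle $c$, take an arc from a point of $c$ to $\partial\Sigma$. Pushing its initial point to the two sides of $c$ gives two arcs whose intersection numbers with $c$ differ by one. So one of them, $\gamma_c$, has $\gamma_c\cdot c\ne0$. Now multiply together the functions associated with $m_c$ parallel copies of $\gamma_c$, for all $c$. The winding number around each circle is a non-zero linear form in the $m_c$. For suitable positive integers $m_c$ none of these forms vanishes. This gives $h$. Let $p$ be its number of zeros.

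Since $\Sigma$ has no closed components, its normal bundle is trivial. Choose a tubular neighborhood $\Sigma\times D^2$ that is compatible with the spheres and with $\partial W$. Let $w$ be the coordinate on $D^2$, and let $v$ be the section of $\xi|_T$ determined by the constant framing. Then $e(\nu_\Sigma,v)=0$. For small $\epsilon>0$ set
\[ \Sigma_n=\{(z,w):w^n=\epsilon h(z)\}.\]
This is a smooth $n$-fold cyclic cover of $\Sigma$, branched at the zeros of $h$. So it has no closed components, and
\[ \chi(\Sigma_n)=n\chi(\Sigma)-(n-1)p.\]
If the prime $n$ divides none of the winding numbers, exactly one circle of $\Sigma_n$ lies over each of the $\ell$ circles. The boundary of $\Sigma_n$ is $C^1$-close to a cover of $T$, so it is transverse, and it inherits the framing $v$. Its classes in the $H_2(X_i)$ are $na_i$, and the term $e(\xi|_S,v)$ in \eqref{sl} is multiplied by $n$.

To compute $e(\nu_{\Sigma_n},v)$, intersect $\Sigma_n$ with its translate $\{(w-\eta)^n=\epsilon h\}$, where $\eta$ is very small. The equation $w^n=(w-\eta)^n$ has $n-1$ simple roots. Each gives one intersection point near each zero of $h$, and there are no others. These points are positive, since near them both surfaces are complex curves in the oriented coordinates $(h,w)$. Thus $e(\nu_{\Sigma_n},v)=(n-1)p$. This cancels the extra term in $\chi(\Sigma_n)$. The lemma now follows from \eqref{sl} and $\|na_i\|=n\|a_i\|$.
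\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We must show that $\delta(\Sigma)\le0$. Suppose first that each connected sum sphere either misses $\Sigma$ or meets it transversely in a knot $J_i$. A sphere that misses $\Sigma$ has $a_i=0$, because $\Sigma$ has no closed components, and we ignore it. For the other spheres, $\Sigma\cap X_i^\circ$ is connected, of genus $g_i$ say.

Replace each $X_i^\circ$ by a ball, and each $\Sigma\cap X_i^\circ$ by the cone on $J_i$. The result is a surface with cone points in $Y\times[0,1]$. It has no closed components, and its Euler characteristic is $\chi(\Sigma)+2\sum g_i$. Proposition \ref{cone} and Theorem \ref{tau} give
\[ sl(T)+\chi(\Sigma)+2\sum_ig_i\le2\sum_i\tau(J_i)\le\sum_i\bigl(2g_i-a_i^2-\|a_i\|\bigr).\]
This says that $\delta(\Sigma)\le0$.

In general, make $\Sigma$ transverse to the spheres and take $\Sigma_n$ from Lemma \ref{cable}. Suppose that $\Sigma_n$ meets a sphere in a link with $q\ge2$ components. In a collar of that sphere, replace the product cobordism by one that fuses the link into a knot using $q-1$ bands and then undoes those bands. This lowers $\chi$ by $2(q-1)$. It changes neither the boundary nor the homology class, and it creates no closed components. After doing this at every sphere we are in the first case. Hence
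\[ n\,\delta(\Sigma)=\delta(\Sigma_n)\le2\ell\]
for all large primes $n$, and so $\delta(\Sigma)\le0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{kahler}]
Suppose that no $X_i$ is birationally ruled. Blow-ups contribute summands of type (D), so we may assume that each $X_i$ is minimal. By the classification of surfaces, $\chi+\sigma=4\chi(\mathcal O)\ge0$. If this number is positive, $X_i$ has type (S). If it is zero, $X_i$ is a torus, a bielliptic surface, or a properly elliptic surface whose only singular fibers are multiples of smooth ones. A K\"ahler surface of this kind is finitely covered by a manifold diffeomorphic to $T^2\times\Sigma_g$ with $g\ge1$ \cite{Wa}, so it has type (P). In either case Theorem \ref{main} applies.

Conversely, a birationally ruled summand contains a sphere $f$ of square zero and a surface $s$ that meets it transversely once, positively. Resolve the intersections of $s$ with $n$ parallel copies of $f$. The result has the same genus as $s$ and has square $s^2+2n$. Tubing it to a disk bounded by a Legendrian unknot violates the inequality when $n$ is large.
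\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thom}]
Take $Y$ to be the standard 3-sphere. Tube the given surface to a disk bounded by the Legendrian unknot with $tb=-1$ and $rot=0$. Theorem \ref{main} then reads
\[ -1+\sum_i\bigl(a_i^2+\|a_i\|\bigr)\le2g-1.\]
For a connected symplectic surface, the adjunction formula gives $a_i^2+\|a_i\|\ge2g_i-2$. This yields the lower bound $\sum g_i-m$. The upper bound is realized by tubing the symplectic surfaces together.
\end{proof}

\begin{remark}\label{sharp}
Let $\Sigma_0\subset Y\times[0,1]$ attain equality in the slice-Bennequin inequality. For each summand of type (S), tube to $\Sigma_0$ a connected symplectic surface of genus $g_i$ in the class $a_i$. This raises $-\chi$ by $2g_i$, and raises the left side of Theorem \ref{main} by at least $2g_i-2$. So if all summands have type (S), the two sides differ by at most $2m$. We do not know whether this additive gap can always be closed.
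\end{remark}

\end{document}
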